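\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\m}{^{-1}}
\newcommand{\nuc}{\operatorname{Nuc}}
\newcommand{\psl}{\operatorname{PSL}}
\newcommand{\pgl}{\operatorname{PGL}}

\begin{document}

\title{Simple subgroups and the nucleus\\ in Moufang loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a group $K$ Desarguesian if, in every Moufang loop $Q$ that contains it, $K$ lies in the nucleus of $Q^2$, the intersection of all normal subloops of index at most two. We prove that a nonabelian simple group is Desarguesian unless it has a perfect central extension in which all noncentral elements have abelian centralizers. In particular, a nonabelian finite simple group is Desarguesian if and only if it is not isomorphic to any $\psl_2(q)$. Nothing is assumed about the loop $Q$, and the classification of finite simple groups is not used.

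It follows that the nonabelian finite simple groups contained in nonassociative simple Moufang loops, finite or infinite, are precisely those supplied by the octonions. We also obtain a finite Moufang loop that embeds in no simple Moufang loop and in no $2$-divisible Moufang loop.
\end{abstract}

\maketitle

We study how much associativity a subgroup forces upon a Moufang loop that contains it. The part of a Moufang loop where group theory applies unchanged is the nucleus, and it is therefore important to know when elements are nuclear. For instance, Dr\'apal and Vojt\v{e}chovsk\'y \cite{DV} showed that nuclear abelian normal subloops induce abelian congruences. Together with a theorem of Cs\"org\H{o} \cite{Csorgo} on the existence of nuclear elements, this allowed them to strengthen the Odd Order Theorem of Glauberman \cite{Glauberman}. We will show that most simple groups are nuclear for a reason that has nothing to do with the ambient loop.

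The model for such a result comes from alternative rings. An alternative algebra that contains the $n\times n$ matrices with the same identity element is associative when $n\ge 3$, but need not be when $n=2$, cf.~\cite{Jacobson,LS}. This is an algebraic counterpart of the fact that the theorem of Desargues is automatic in projective spaces but not in projective planes. Moreover, a simple alternative ring is associative or an octonion algebra, cf.~\cite{Kleinfeld}. The proofs depend on addition, and Moufang loops need not embed in alternative algebras \cite{Shestakov}.

Whether all nonassociative simple Moufang loops arise from octonions is an open problem. The answer is affirmative for finite loops by Liebeck \cite{Liebeck} and for locally finite loops by Hall \cite{HallLF}, in both cases thanks to the classification of finite simple groups. (The preprint \cite{Sandu} announces that only the split octonions occur. This is at odds with the simple loop obtained from the real division octonions in \cite{Paige}, and we do not use it.) We are not aware of an earlier theorem that excludes a single simple group from being a subgroup of a nonassociative simple Moufang loop.

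Two classical examples limit what can be true. The group $\psl_2(q)$ lies in a Paige loop, whose nucleus is trivial. And every nonabelian group is a nonnuclear subgroup of index two in its Chein loop. We prove that for finite simple groups there are no other obstructions: \emph{if $K$ is a nonabelian finite simple group other than $\psl_2(q)$ and $Q$ is any Moufang loop containing $K$, then $K\le\nuc(Q^2)$}, cf.~Theorem \ref{Th:Finite}. Here $Q^2$ is the intersection of all normal subloops of index at most two. This is a special case of our main result, Theorem \ref{Th:Main}, which covers all nonabelian simple groups. Theorem \ref{Th:Perfect} is a version for perfect groups such as $\mathrm{SL}_n(\mathbb Z)$, $n\ge 5$.

As a consequence, we determine the finite simple subloops of arbitrary nonassociative simple Moufang loops, cf.~Corollary \ref{Cr:Simple}. This stops short of classifying simple Moufang loops, but the outcome is exactly the one predicted by the octonions. We also show that the classical embedding theorems for groups fail in Moufang loops, cf.~Corollary \ref{Cr:Embedding}. In particular, the divisibility assumptions of \cite{DV} cannot always be achieved by enlarging the loop.

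The proofs use triality in the geometric form developed in \cite{HallNagy,Hall,NV} from the work of Glauberman \cite{Glauberman} and Doro \cite{Doro}. The closest earlier result known to us is a linear one. Grishkov and Zavarnitsine \cite{GZ} showed that the tensor cube of a $K$-module is a module with triality for $K\times K\times K$ only if the module has rank at most two.

Section \ref{Sc:Background} contains the background. In Section \ref{Sc:Perfect} we turn commuting elements of a subgroup into relations valid throughout the loop, and in Section \ref{Sc:Separated} we show that these relations produce homomorphisms onto the group of order two. The main results are in Sections \ref{Sc:Main} and \ref{Sc:Consequences}.

\section{Background on groups, Moufang loops and triality}\label{Sc:Background}

\subsection{Groups}

Permutations act on the right. We write $g^h=h\m gh$, $g^{-h}=(g\m)^h$ and $[g,h]=g\m g^h$. A subset \emph{normally generates} a group if its normal closure is the whole group. A group $B$ is \emph{perfect} if $B=B'$.

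Let $L$ be a central extension of a perfect group. Then $L'$ is perfect and maps onto that group. If $L$ itself is perfect, then no proper subgroup of $L$ maps onto that group. We will use these standard facts without reference.

\begin{lem}\label{Lm:Perfect}
Let $B$ be a perfect subgroup of a group $M$.
\begin{enumerate}
\item[(i)] If $v\in M$ and $[v,B]\le Z(M)$, then $v$ centralizes $B$.
\item[(ii)] An automorphism of $B$ that is trivial on $B/Z(B)$ is trivial.
\item[(iii)] The group $B/Z(B)$ has trivial center.
\end{enumerate}
\end{lem}
\begin{proof}
The mappings $g\mapsto[v,g]$ in (i) and $g\mapsto g\m g^\alpha$ in (ii), where $\alpha$ is the automorphism, are homomorphisms from $B$ to abelian groups. Hence they are trivial. Part (iii) follows from (i) with $M=B$.
\end{proof}

\begin{lem}\label{Lm:Boolean}
The direct factors of a group $T$ with trivial center form a Boolean algebra, in which meets are intersections and complements are centralizers.
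\end{lem}
\begin{proof}
Let $T=X\times X^*=Y\times Y^*$. Then $X^*=C_T(X)$ and $Y=C_T(Y^*)$. Write $y\in Y$ as $xx^*$ with $x\in X$ and $x^*\in X^*$. For $u\in Y^*$ we have $1=[y,u]=[x,u][x^*,u]$, where the two factors lie in $X$ and $X^*$, respectively. Hence $x,x^*\in Y$, and so $Y=(Y\cap X)\times(Y\cap X^*)$. Any finitely many decompositions of $T$ are therefore refined by the direct decomposition into the intersections of their factors, and the result follows.
\end{proof}

A group is a \emph{CA-group} if the centralizer of each of its noncentral elements is abelian. Subgroups of CA-groups are CA-groups. The only deep result from group theory that we need predates the classification of finite simple groups. It is due to Schmidt \cite{Schmidt}, see also the statement in \cite{JKZ}.

\begin{thm}[Schmidt]\label{Th:Schmidt}
If $L$ is a finite nonsolvable CA-group, then $L/Z(L)$ is isomorphic to $\psl_2(q)$ or $\pgl_2(q)$ for some prime power $q$.
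\end{thm}

\subsection{Moufang loops}

Our reference is \cite{Bruck}. A loop $Q$ is \emph{Moufang} if it satisfies $xy\cdot zx=(x\cdot yz)x$. An associative subloop is called a \emph{subgroup}. Any two elements of a Moufang loop generate a subgroup. The elements $k$ such that $x\cdot yk=xy\cdot k$ for all $x,y\in Q$ form the \emph{nucleus} $\nuc(Q)$. It is a normal subgroup of $Q$, and its elements associate with all pairs of elements in every order.

We denote by $Q^2$ the intersection of the kernels of all homomorphisms from $Q$ to the group $C_2$ of order two. It contains all squares and all perfect subgroups, and it lies in the kernel of every homomorphism to an elementary abelian $2$-group.

\begin{definition}
A group $K$ is \emph{Desarguesian} if $K\le\nuc(Q^2)$ whenever $Q$ is a Moufang loop that contains $K$ as a subgroup.
\end{definition}

\begin{example}\label{Ex:Paige}
For a field $F$, the \emph{Paige loop} $M(F)$ consists of the split octonions over $F$ of norm one, modulo $\pm1$. It is a nonassociative simple Moufang loop \cite{Paige}, so $M(F)^2=M(F)$ and $\nuc(M(F))=1$. As the split octonions contain the $2\times 2$ matrices, $M(F)$ contains $\psl_2(F)$. Thus $\psl_2(F)$ is not Desarguesian.
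\end{example}

\begin{example}\label{Ex:Chein}
For a group $K$, the \emph{Chein loop} $M(K,2)$ is the Moufang loop on $K\cup Ku$ that extends the multiplication of $K$ by
\begin{displaymath}
    g\cdot hu=hg\cdot u,\qquad gu\cdot h=gh\m\cdot u,\qquad gu\cdot hu=h\m g,
\end{displaymath}
cf.~\cite{Chein}. If $g,h\in K$ do not commute, then $g\cdot hu\ne gh\cdot u$. This is why $Q^2$ cannot be replaced with $Q$ in our results.
\end{example}

\subsection{Points, lines and reflections}\label{Ss:Design}

The material of this subsection up to Lemma \ref{Lm:Triality} is well known, cf.~\cite{Hall}. Let $Q$ be a Moufang loop. Take three disjoint copies $D_i=\{x_i:x\in Q\}$ of $Q$, $i\in\{1,2,3\}$, and call them \emph{classes}. The elements of $D=D_1\cup D_2\cup D_3$ are \emph{points}, and the \emph{lines} are the triples $\{x_1,y_2,z_3\}$ with $xy\cdot z=1$. This condition is invariant under cyclic shifts of $x$, $y$, $z$. Two points from different classes lie on a unique line. An \emph{automorphism} is a permutation of $D$ that permutes the lines and the classes. Let $G$ be the group of all automorphisms that preserve each class.

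For every point $p$ there is a unique automorphism, the \emph{reflection} in $p$, that fixes $p$ and interchanges the other two points on each line through $p$. The reflection in $x_1$ is given by
\begin{equation}\label{Eq:Reflection}
    u_1\mapsto (xu\m x)_1,\qquad u_2\mapsto((xu)\m)_3,\qquad u_3\mapsto((ux)\m)_2.
\end{equation}
It preserves lines because of the Moufang identity. The other reflections are obtained by shifting the indices cyclically.

\emph{We identify every point with its reflection.} The symbol $p^g$ then stands both for the image of the point $p$ under an automorphism $g$ and for the conjugate $g\m pg$, and these agree. In particular, $g$ fixes $p$ if and only if $g$ commutes with $p$. If $\{a,b,c\}$ is a line, then
\begin{displaymath}
    c=aba=bab,
\end{displaymath}
and $\langle a,b\rangle\cong S_3$. The three points given by the identity element of $Q$ form a line. We denote them by $\sigma_i\in D_i$ and put $S=\langle\sigma_1,\sigma_2,\sigma_3\rangle$. The group $S$ normalizes $G$ and induces all permutations of the three classes.

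The next lemma is Doro's triality identity.

\begin{lem}\label{Lm:Triality}
Let $\{a,b,c\}$ be a line, let $a'$ be a point in the class of $a$, and let $u\in\{a'a,aa'\}$. Then $u=u^bu^c=u^cu^b$.
\end{lem}
\begin{proof}
We can assume that $u=a'a$, the other element being its inverse. Since $(ab)^3=(a'b)^3=1$ and $c=aba$, we have
\begin{displaymath}
    u^bu^c=ba'ab\cdot abaa'ba=ba'(ababa)a'ba=(ba'ba'b)a=a'a.
\end{displaymath}
The roles of $b$ and $c$ can be interchanged.
\end{proof}

\begin{lem}\label{Lm:Three}
Let $\{a,b,c\}$ be a line, and let $Y\unlhd M\le G$ be subgroups normalized by $a$ and $b$. Suppose that each of $u,v,w\in M$ is of the form $bb'$ for some point $b'$ in the class of $b$. If $uv\in wY$, then $[u^a,v]\in Y$.
\end{lem}
\begin{proof}
We calculate modulo $Y$. As $b$ inverts $u$, $v$ and $uv$, the elements $u$ and $v$ commute. Lemma \ref{Lm:Triality} applies to $u$, $v$ and $w$, and gives
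\begin{displaymath}
    u^cu^a\cdot v^cv^a=uv=(uv)^c(uv)^a=u^cv^cu^av^a.
\end{displaymath}
Hence $u^a$ commutes with $v^c$. It also commutes with $v^a$, and thus with $v=v^cv^a$.
\end{proof}

\section{Commuting elements in perfect subgroups}\label{Sc:Perfect}

Throughout this section, $K$ is a perfect subgroup of a Moufang loop $Q$. Let $D(K)$ be the set of all points $k_i$ with $k\in K$, and let
\begin{displaymath}
    G_K=\langle \sigma_ik_i:k\in K,\ 1\le i\le 3\rangle\le G.
\end{displaymath}
The group $G_K$ is normalized by $S$ and acts on $D(K)$. Let $Z$ be the kernel of this action. Since $Z$ commutes with all points of $D(K)$, it centralizes both $G_K$ and $S$.

The action is the familiar one from \cite{Doro}. Namely, let $(g_1,g_2,g_3)\in K\times K\times K$ act on $D(K)$ by
\begin{displaymath}
    u_1\mapsto(g_2\m ug_3)_1,\qquad u_2\mapsto(g_3\m ug_1)_2,\qquad u_3\mapsto(g_1\m ug_2)_3.
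\end{displaymath}
By \eqref{Eq:Reflection}, the generators $\sigma_1k_1$, $\sigma_2k_2$ and $\sigma_3k_3$ act as $(1,k\m,k)$, $(k,1,k\m)$ and $(k\m,k,1)$, respectively. The commutator of $(y,1,y\m)$ and $(w\m,w,1)$ is $([y,w\m],1,1)$. As $K$ is perfect, $G_K$ therefore induces the same permutation group on $D(K)$ as $K\times K\times K$. Each of the three factors acts faithfully, and $S$ permutes the factors in the same way as it permutes the classes.

Let $A_i$ be the derived subgroup of the preimage of the $i$th factor in $G_K$. Then $A_i$ is a perfect normal subgroup of $G_K$, $A_i/(A_i\cap Z)\cong K$, and $S$ permutes $A_1$, $A_2$, $A_3$ according to their indices. For $i\ne j$ we have $[A_i,A_j]\le Z$, so
\begin{displaymath}
    [A_i,A_j]=1
\end{displaymath}
by Lemma \ref{Lm:Perfect}(i). If $g\in A_1$ maps to $k\in K$, then $\sigma_2^g=k_2$, and $\sigma_2k_2=g^{-\sigma_2}g\in A_3A_1$. By symmetry,
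\begin{displaymath}
    G_K=A_1A_2A_3.
\end{displaymath}

The central extension $A_1$ of $K$ depends on $Q$. We will be able to ignore the following part of its center:
\begin{displaymath}
    Z_0=\{z\in Z: z\text{ centralizes }G_K^p\text{ for every }p\in D\}.
\end{displaymath}
We also put
\begin{displaymath}
    V=\{v\in A_1: v\text{ centralizes }A_3^a\text{ for every }a\in D_1\}.
\end{displaymath}
Note that the points $p$ and $a$ range over the whole loop $Q$. If $g\in A_1$, then $g$ centralizes $A_3$ and so $(A_3^a)^g=A_3^{a^g}$. Hence $V$ is a normal subgroup of $A_1$.

\begin{prop}\label{Pr:Key}
Let $x,y,w\in A_1$ be such that $x$ normally generates $A_1$ and $[x,y],[x,w]\in Z_0$. Let $v=ywy\m w\m$. Then:
\begin{enumerate}
\item[(i)] $v\in V$,
\item[(ii)] if $v\in Z$, then $v\in Z_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $b=\sigma_2$. For $g\in A_1$ let $d(g)=bb^g=g^{-b}g$. Since $g^b\in A_3$ and $[A_1,A_3]=1$, we have
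\begin{equation}\label{Eq:v}
    d(y)d(w)d(wy)\m=ywy\m w\m=v,
\end{equation}
and also
\begin{equation}\label{Eq:d}
    d(x)d(g)\in d(xg)Z_0\quad\text{whenever }[x,g]\in Z_0.
\end{equation}

For $a\in D_1$ consider the groups
\begin{displaymath}
    M_a=\langle G_K,\,G_K^a,\,G_K^{ab}\rangle\quad\text{and}\quad Y_a=\langle Z_0,\,Z_0^a,\,Z_0^{ab}\rangle.
\end{displaymath}
Because $b$ normalizes $G_K$ and $Z_0$, the group $\langle a,b\rangle$ permutes the three generating subgroups transitively in both cases. Now $G_K^{ab}=G_K^{bab}$, and $bab$ is a point. Hence $Z_0$ is central in $M_a$, and consequently $Y_a$ is central in $M_a$. For $g\in G_K$ we get $Z_0^{g\m ag}=(Z_0^a)^g=Z_0^a$, and so
\begin{equation}\label{Eq:Y}
    Y_{a^g}=Y_a\quad\text{for every }g\in G_K.
\end{equation}

By \eqref{Eq:d} and Lemma \ref{Lm:Three}, the element $d(x)^a$ commutes modulo $Y_a$ with $d(y)$, $d(w)$ and $d(wy)$. In view of \eqref{Eq:v},
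\begin{displaymath}
    [d(x)^a,v]\in Y_a\quad\text{for every }a\in D_1.
\end{displaymath}
Let $g\in G_K$ commute with $v$. Apply the last relation to the point $gag\m$ and conjugate by $g$. Using \eqref{Eq:Y}, we obtain $[d(x)^{ga},v]\in Y_a$. Therefore
\begin{equation}\label{Eq:B}
    [B^a,v]\le Y_a,\quad\text{where }B=\langle d(x)^g:g\in C_{G_K}(v)\rangle.
\end{equation}

(i) Every $g\in A_3$ commutes with $v$, so $B$ contains $d(x)\m d(x)^g=[x^{-b},g]$. These commutators generate a normal subgroup of $A_3$ modulo which $x^b$ is central. As $x^b$ normally generates the perfect group $A_3$, they generate all of $A_3$. Thus $[A_3^a,v]\le Y_a\le Z(M_a)$ by \eqref{Eq:B}, and $v$ centralizes $A_3^a$ by Lemma \ref{Lm:Perfect}(i).

(ii) If $v\in Z$, then $B$ also contains $d(x)\m d(x)^g=[x,g]$ for every $g\in A_1$. The same argument shows that $v$ centralizes $A_1^a$ for every $a\in D_1$. Recall that $S$ centralizes $v$. Conjugating the statement of (i) by $\sigma_1$, we see that $v$ centralizes $A_2^a$ for every $a\in D_1$ as well. Hence $v$ centralizes $G_K^a$ for every $a\in D_1$, and conjugation by $S$ extends this to all points.
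\end{proof}

\section{Separated subgroups produce subloops of index two}\label{Sc:Separated}

We now isolate the property that $A_1$ has when $V=A_1$. Let $Q$ be any Moufang loop.

\begin{definition}
A perfect subgroup $R$ of $G$ is \emph{separated} if $R^{\sigma_1}=R$ and $R^a$ commutes elementwise with $R^{\sigma_2}$ for every $a\in D_1$.
\end{definition}

For a $\sigma_1$-invariant subgroup $X$ of $G$ we write $X_1=X$, $X_2=X^{\sigma_3}$ and $X_3=X^{\sigma_2}$. The group $S$ permutes $X_1$, $X_2$, $X_3$ according to their indices. If $R$ is separated, conjugation by $S$ and by $p$ yields
\begin{equation}\label{Eq:Separated}
    [R_i^p,R_j]=[R_i,R_j^p]=1\quad\text{for all }p\in D_i\text{ and }j\ne i.
\end{equation}
With $p=\sigma_i$, this includes $[R_i,R_j]=1$.

\begin{lem}\label{Lm:Enlarge}
Every separated subgroup is contained in a separated subgroup $R$ that is normalized by $R^a$ for every $a\in D_1$.
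\end{lem}
\begin{proof}
The union of a chain of separated subgroups is separated. By Zorn's Lemma, it suffices to show that a maximal separated subgroup $R$ has the required property. Let $U_i=\langle R_i^p:p\in D_i\rangle$, and let $R_i^*$ be the normal closure of $R_i$ in $U_i$. The group $R_1^*$ is perfect and $\sigma_1$-invariant, and $(R_1^*)^{\sigma_2}=R_3^*$.

By \eqref{Eq:Separated}, $U_3$ centralizes $R_1$. Since it also permutes $D_1$, it normalizes $U_1$ and therefore $C_G(U_1)$. We have $R_3\le C_G(U_1)$ by \eqref{Eq:Separated}, so $R_3^*\le C_G(U_1)$. In particular, $[R_1^a,R_3^*]=1$ for every $a\in D_1$. Conjugating by $g\in U_1$, which centralizes $R_3^*$, we get $[(R_1^g)^{a^g},R_3^*]=1$. Here $a^g$ ranges over all of $D_1$. Thus $R_1^*$ is separated, and $R_1^*=R$ by maximality.
\end{proof}

The next lemma is the heart of the argument. It says that each point splits $R$ into a part on which it behaves as in a group and a part on which it behaves as the element $u$ of a Chein loop.

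\begin{lem}\label{Lm:Split}
Let $R$ be as in Lemma \ref{Lm:Enlarge}. Then $\sigma_1$ centralizes $R$. Moreover, for every point $p\in D_i$ there are perfect normal subgroups $P=P(p)$ and $N=N(p)$ of $R$ such that $R=PN$, $[P,N]=1$ and
\begin{enumerate}
\item[(i)] $p$ centralizes $P_i$, and it centralizes $N_j$ for $j\ne i$,
\item[(ii)] $[N_i,R_i^p]=1$, and $[P_j,R_j^p]=1$ for $j\ne i$,
\item[(iii)] $N=1$ if $p=\sigma_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a\in D_1$, $b\in\{\sigma_2,\sigma_3\}$ and $c=aba=bab$. By \eqref{Eq:Separated}, we have $[R,R^b]=[R,R^{ba}]=[R^a,R^b]=1$. Conjugating the last relation by $b$ gives $[R,R^{ab}]=1$. After a further conjugation by $a$, we have altogether
\begin{equation}\label{Eq:Hexagon}
    R\text{ commutes with }R^b,\,R^{ba},\,R^{ab},\qquad R^a\text{ commutes with }R^{ba},\,R^b,\,R^c.
\end{equation}

Let $g\in R$ and $u=g\m g^a=a^ga$. By Lemma \ref{Lm:Triality}, $u(u^c)\m=u^b$. Since $ac=ba$, this reads
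\begin{displaymath}
    g\m g^a\,g^{-ba}g^c=g^{-b}g^{ab}.
\end{displaymath}
By \eqref{Eq:Hexagon}, the factor $g^{-ba}$ can be moved to the front. Hence $g\m g^ag^c=g^{ba}g^{-b}g^{ab}$, and this element centralizes $R$. We have shown that
\begin{equation}\label{Eq:Inner}
    h^{g^ag^c}=h^g\quad\text{for all }g,h\in R.
\end{equation}

As $R^a$ normalizes $R$, it follows from \eqref{Eq:Inner} that $R^c$ normalizes $R$, too. Conjugating by the involutions $a$ and $c$, we see that $R$ normalizes $R^a$ and $R^c$. Therefore
\begin{displaymath}
    P=[R,R^a]\le R\cap R^a\quad\text{and}\quad N=[R,R^c]\le R\cap R^c
\end{displaymath}
are normal subgroups of $R$. Since $[R^a,R^c]=1$, we have
\begin{equation}\label{Eq:PN}
    [P,R^c]=[N,R^a]=[P,N]=1.
\end{equation}
By \eqref{Eq:Inner}, $[h,g]=[h,g^ag^c]\in PN$ for all $g,h\in R$. Thus $R=R'=PN$.

By \eqref{Eq:Inner} and \eqref{Eq:PN}, the element $g^a$ acts on $P$ in the same way as $g$, for every $g\in R$. Hence $P=[PN,R^a]=[P,R^a]=[P,R]=P'$. Furthermore, $a$ normalizes $P=[R,R^a]$, and $g\m g^a\in Z(P)$ for every $g\in P$. By Lemma \ref{Lm:Perfect}(ii), $a$ centralizes $P$. In the same way, $g^c$ acts on $N$ as $g$ does, $N$ is perfect, and $c$ centralizes $N$.

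The group $P$ does not depend on the choice of $b$. Neither does $N$, since it is the derived subgroup of $C_R(P)=Z(P)N$. Now conjugate by $b$, noting that $c^b=a$ and $cb=ba$. For both choices of $b$, we find that $a$ centralizes $N^b$ and that $P^b$ commutes with $(R^b)^a$.

If $a=\sigma_1$, then $c\in\{\sigma_2,\sigma_3\}$ and $N=[R,R^c]=1$. So $\sigma_1$ centralizes $R=P$. In particular, the notation $X_1$, $X_2$, $X_3$ applies to every subgroup $X$ of $R$, and we have proved (i)--(iii) for $p=a\in D_1$. For $p\in D_i$ with $i\ne1$, choose $s\in S$ such that $p^s\in D_1$, let $P(p)=P(p^s)$ and $N(p)=N(p^s)$, and conjugate by $s\m$.
\end{proof}

\begin{thm}\label{Th:Separated}
A separated subgroup fixes the point $z_1$ for every $z\in Q^2$.
\end{thm}
\begin{proof}
We can assume that the subgroup is $R$ as in Lemmas \ref{Lm:Enlarge} and \ref{Lm:Split}. Let bars denote images in $\overline R=R/Z(R)$. This group has trivial center by Lemma \ref{Lm:Perfect}(iii), and so $\overline R=\overline{P(p)}\times\overline{N(p)}$ for every point $p$. By Lemma \ref{Lm:Boolean}, the direct factors of $\overline R$ form an elementary abelian $2$-group $(\mathcal B,+,0)$ under symmetric difference. We claim that
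\begin{equation}\label{Eq:Parity}
    \overline{N(a)}+\overline{N(b)}+\overline{N(c)}=0\quad\text{for every line }\{a,b,c\}.
\end{equation}

Let $a\in D_1$, $b\in D_2$ and $c\in D_3$. For each $p\in\{a,b,c\}$ choose $X(p)\in\{P(p),N(p)\}$ so that $N(p)$ is chosen an odd number of times. The claim says that $E=\overline{X(a)}\cap\overline{X(b)}\cap\overline{X(c)}$ is trivial for all such choices. Being a direct factor of $\overline R$, the group $E$ is perfect. Let $F$ be the derived subgroup of its preimage in $R$. Then $F$ is perfect, $\overline F=E$, and $F\le(X(p)Z(R))'=X(p)$ for each $p\in\{a,b,c\}$.

Up to a permutation of the classes, there are two cases.
\begin{itemize}
\item Suppose that $F\le N(a)\cap N(b)\cap N(c)$. By Lemma \ref{Lm:Split}(i), $a$ and $b$ centralize $F_3$, and hence so does $c=aba$. But $[F_3,F_3^c]=1$ by Lemma \ref{Lm:Split}(ii).
\item Suppose that $F\le P(a)\cap P(b)\cap N(c)$. By Lemma \ref{Lm:Split}(i), $a$ and $c$ centralize $F_1$, and hence so does $b=aca$. But $[F_1,F_1^b]=1$ by Lemma \ref{Lm:Split}(ii).
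\end{itemize}
In both cases the perfect group $F$ is abelian. Thus $F=1$, proving \eqref{Eq:Parity}.

Define $\chi_i:Q\to\mathcal B$ by $\chi_i(x)=\overline{N(x_i)}$. Then $\chi_i(1)=0$ by Lemma \ref{Lm:Split}(iii), and \eqref{Eq:Parity} becomes
\begin{displaymath}
    \chi_1(x)+\chi_2(y)=\chi_3((xy)\m)\quad\text{for all }x,y\in Q.
\end{displaymath}
Setting $y=1$ and then $x=1$ shows that $\chi_1(x)=\chi_3(x\m)=\chi_2(x)$. Hence $\chi_1$ is a homomorphism, and $Q^2$ lies in its kernel. For $z\in Q^2$, the perfect group $N(z_1)$ is therefore central in $R$ and thus trivial. So $z_1$ centralizes $P(z_1)=R$.
\end{proof}

\section{Simple groups not of type $\psl_2$ are Desarguesian}\label{Sc:Main}

We return to the notation of Section \ref{Sc:Perfect}.

\begin{lem}\label{Lm:Nuclear}
Let $K$ be a perfect subgroup of a Moufang loop $Q$. If $V=A_1$, then $K\le\nuc(Q^2)$.
\end{lem}
\begin{proof}
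As $K$ is perfect, we have $K\le Q^2$. The assumption $V=A_1$ means that $A_1$ is separated. Let $k\in K$, let $g\in A_1$ map to $k$, and define $\beta:Q\to Q$ by $(y_2)^g=\beta(y)_2$. Then $\beta(1)=k$.

Let $z\in Q^2$ and $y\in Q$. The line through $z_1$ and $y_2$ meets $D_3$ in the same point as the line through $\sigma_1$ and $(zy)_2$. By Theorem \ref{Th:Separated}, $g$ fixes $z_1$ and $\sigma_1$. Applying $g$ to the two lines, we obtain $z\beta(y)=\beta(zy)$. With $y=1$ this gives $\beta(z)=zk$ for all $z\in Q^2$. Hence $z\cdot yk=zy\cdot k$ for all $y,z\in Q^2$.
\end{proof}

\begin{thm}\label{Th:Main}
Let $K$ be a nonabelian simple subgroup of a Moufang loop $Q$. Then $K\le\nuc(Q^2)$, or $K$ has a perfect central extension that is a CA-group.
\end{thm}
\begin{proof}
The group $\widehat K=A_1/(A_1\cap Z_0)$ is a perfect central extension of $K$. Since $K$ is simple, every element of $A_1\setminus Z$ normally generates $A_1$.

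Suppose that $\widehat K$ is not a CA-group. Then there are $x,y,w\in A_1$ such that $x\notin Z$, $[x,y],[x,w]\in Z_0$ and $v=ywy\m w\m\notin Z_0$. By Proposition \ref{Pr:Key}, $v\in V$ and $v\notin Z$. As $V$ is normal in $A_1$, it follows that $V=A_1$. Lemma \ref{Lm:Nuclear} finishes the proof.
\end{proof}

\begin{thm}\label{Th:Finite}
A nonabelian finite simple group is Desarguesian if and only if it is not isomorphic to $\psl_2(q)$ for any $q$.
\end{thm}
\begin{proof}
The groups $\psl_2(q)$ are not Desarguesian by Example \ref{Ex:Paige}. Conversely, let $K$ be a nonabelian finite simple group that is not Desarguesian. By Theorem \ref{Th:Main}, some perfect central extension $L$ of $K$ is a CA-group. The group $L=L'$ is finite by Schur's theorem, and $L/Z(L)\cong K$. As $\pgl_2(q)$ is simple only when it is equal to $\psl_2(q)$, Theorem \ref{Th:Schmidt} yields $K\cong\psl_2(q)$.
\end{proof}

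The condition of Theorem \ref{Th:Main} can often be checked without any knowledge of the Schur multiplier.

\begin{cor}\label{Cr:Criteria}
A simple group $K$ is Desarguesian if it contains one of the following:
\begin{enumerate}
\item[(i)] a quaternion group of order $8$,
\item[(ii)] a nontrivial perfect subgroup with nontrivial centralizer,
\item[(iii)] a nonabelian finite simple group that is not isomorphic to any $\psl_2(q)$.
\end{enumerate}
\end{cor}
\begin{proof}
We show that no central extension $L$ of $K$ is a CA-group. In case (i), let $y,w\in L$ map to generators of the quaternion group. Then $y^2$ is not central and $y^2\in w^2Z(L)$, so $y^2$ commutes with the noncommuting elements $y$ and $w$. In cases (ii) and (iii), let $B$ be the derived subgroup of the preimage of the given subgroup. In case (ii), $B$ is nonabelian and centralizes a noncentral element of $L$ by Lemma \ref{Lm:Perfect}(i). In case (iii), $B$ is finite, and it is not a CA-group by Theorem \ref{Th:Schmidt}.
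\end{proof}

For example, the infinite alternating groups are Desarguesian, and so is $\psl_n(F)$ for every infinite field $F$ and every $n\ge3$. Simplicity is not essential in the second criterion:

\begin{thm}\label{Th:Perfect}
Let $K$ be a group with a perfect subgroup $B$ and an element $x$ that centralizes $B$. If both $B$ and $x$ normally generate $K$, then $K$ is Desarguesian.
\end{thm}
\begin{proof}
The group $K$ is perfect, being generated by conjugates of $B$. Let $K$ be a subgroup of a Moufang loop $Q$. Let $\widehat x\in A_1$ map to $x$, and let $\widehat B$ be the derived subgroup of the preimage of $B$ in $A_1$. Both $\widehat x$ and $\widehat B$ normally generate $A_1$. The group $\widehat B$ is perfect, and it centralizes $\widehat x$ by Lemma \ref{Lm:Perfect}(i). By Proposition \ref{Pr:Key}(i), $V$ contains all commutators of elements of $\widehat B$. Hence $\widehat B\le V$ and $V=A_1$, and Lemma \ref{Lm:Nuclear} applies.
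\end{proof}

\begin{example}
Let $\Lambda$ be an associative ring with identity, let $n\ge5$, and let $E_n(\Lambda)$ be the group generated by the elementary matrices $e_{ij}(\lambda)$. Then $E_3(\Lambda)$ is perfect and centralizes $e_{45}(1)$, and every $e_{ij}(1)$ normally generates $E_n(\Lambda)$. So $E_n(\Lambda)$ is Desarguesian. In particular, this is true of $\mathrm{SL}_n(\mathbb Z)$.
\end{example}

\section{Simple Moufang loops, embeddings and extensions}\label{Sc:Consequences}

\begin{cor}\label{Cr:Simple}
Let $Q$ be a nonassociative simple Moufang loop.
\begin{enumerate}
\item[(i)] No nontrivial subgroup of $Q$ is Desarguesian. Hence every nonabelian simple subgroup of $Q$ has a perfect central extension that is a CA-group.
\item[(ii)] Every nonabelian finite simple subgroup of $Q$ is isomorphic to some $\psl_2(q)$.
\item[(iii)] Every finite simple subloop of $Q$ embeds in a finite Paige loop.
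\end{enumerate}
\end{cor}
\begin{proof}
We have $Q^2=Q$ and $\nuc(Q)=1$. Parts (i) and (ii) thus follow from Theorems \ref{Th:Main} and \ref{Th:Finite}. The cyclic group of prime order $p$ embeds in $M(\mathbb F_p)$, and $\psl_2(q)$ embeds in $M(\mathbb F_q)$. Nonassociative finite simple Moufang loops are Paige loops by \cite{Liebeck}, and (iii) follows.
\end{proof}

Part (iii) is the only statement of this paper that depends on the classification of finite simple groups, through \cite{Liebeck}.

Every countable group embeds in a simple divisible group, cf.~\cite[Chapter IV]{LyndonSchupp}. Nothing of the kind holds for Moufang loops:

\begin{cor}\label{Cr:Embedding}
Let $K$ be a nonabelian Desarguesian group, and let $Q$ be a Moufang loop that contains the Chein loop $M(K,2)=K\cup Ku$. Then the homomorphism $M(K,2)\to C_2$ with kernel $K$ extends to $Q$. In particular, $Q$ is not simple and $u$ has no square root in $Q$.
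\end{cor}
\begin{proof}
We have $K\le\nuc(Q^2)$, and there are $g,h\in K$ with $g\cdot hu\ne gh\cdot u$. Therefore $u\notin Q^2$. Some homomorphism $Q\to C_2$ is then nontrivial on $u$, and it is trivial on $K\le Q^2$.
\end{proof}

Taking for $K$ the alternating group of degree $7$, we obtain a Moufang loop of order $5040$ that embeds in no simple Moufang loop and in no $2$-divisible Moufang loop.

The first part of the next result resembles diassociativity. The second part should be compared with \cite[Theorem 4.3]{DV}, where a $2$-divisible abelian normal subgroup $X$ is shown to induce an abelian congruence of $Q$ provided that $Q$ is $3$-divisible.

\begin{cor}\label{Cr:Generation}
Let $K$ be a Desarguesian subgroup of a Moufang loop $Q$.
\begin{enumerate}
\item[(i)] If $s,t\in Q^2$, for instance if $s$ and $t$ are squares, then $\langle K,s,t\rangle$ is a group.
\item[(ii)] If $Q=XK$ for a $2$-divisible normal subgroup $X$ of $Q$, then $Q$ is a group.
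\end{enumerate}
\end{cor}
\begin{proof}
Let $L$ be a Moufang loop. Since $\nuc(L)$ is normal, a nuclear factor can be moved to the right end of a product of three elements, with the same outcome for both bracketings. Whether three elements associate thus depends only on their cosets modulo $\nuc(L)$. Consequently, $L$ is a group whenever $L=X\nuc(L)$ for a subgroup $X$.

In (i), apply this to $L=\langle K,s,t\rangle\le Q^2$ and $X=\langle s,t\rangle$. In (ii), both $X$ and $K$ lie in $Q^2$. Hence $Q^2=Q$ and $Q=X\nuc(Q)$.
\end{proof}

Our methods give no information about simple groups in which all proper centralizers are cyclic. They also leave open whether a nonassociative simple Moufang loop can contain, say, $C_2\times\psl_2(5)$. We therefore ask:

\begin{prob}
Is every nonabelian simple group that is not Desarguesian a subgroup of $\pgl_2(F)$ for some field $F$?
\end{prob}

\begin{prob}
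Does every finite subloop of a nonassociative simple Moufang loop embed in a Paige loop?
\end{prob}

\end{document}
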